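\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}
\title[The sixth moment and Bessel's inequality]{The sixth moment of the Riemann zeta function and Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durkan and Page proved that the sixth moment of zeta satisfies $M_3(T)\ge(34.4+o(1))c_3T(\log T)^9$. We give a short unconditional proof, with $34.5$ in place of $34.4$, by applying Bessel's inequality to the cube of Hardy's function. The deepest input is Weil's bound for a single Kloosterman sum. No twisted second or fourth moment is needed, nothing is optimised, and the constant is computed by hand.
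\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The average size of the Riemann zeta function on the critical line is measured by the moments
$$M_k(T)=\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt.$$
The first integer case in which no asymptotic formula is known is $k=3$. Here Conrey and Ghosh \cite{CG98} conjectured that
\begin{equation}\label{eq:conj}
M_3(T)\sim42\,c_3T(\log T)^9,\qquad c_3=\frac{a_3}{9!},\qquad
a_3=\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big),
\end{equation}
and the random matrix model of Keating and Snaith \cite{KS} makes the same prediction. Lower bounds with smaller constants in place of $42$ were found by Conrey and Ghosh \cite{CG92}, Soundararajan \cite{S} and Page (see \cite{DP}). Durkan and Page \cite[Theorem 1]{DP} then reached $34.4$.

\subsection{Setup and statement of the main result}
This paper gives a simple proof of the following bound, which contains that theorem of Durkan and Page.

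\begin{thm}\label{thm:main}
Unconditionally, as $T\to\infty$,
$$\int_0^T|\zeta(\tfrac12+it)|^6\,dt\ge(34.5+o(1))\,c_3T(\log T)^9.$$
\end{thm}

The constant is not a record. Wang \cite{W} has obtained $41.80$, following work of Fraccaro, of O'Neill, Kirkby, Astra and Fable, and of Bronder, for which we rely on the account in \cite{W}. His argument combines several families of twisted mean value estimates with a computer-generated certificate. Our contribution is the brevity of the proof and the small amount of input that it needs.

\subsection{Amplifiers and rational frequencies}
Write $\zeta(s)=\chi(s)\zeta(1-s)$ and $\chi(\frac12+it)=e^{-2i\theta(t)}$, where $\theta$ is the Riemann--Siegel function. Hardy's function $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ is real, and Stirling's formula gives
\begin{equation}\label{eq:stirling}
\theta'(t)=\tfrac12\log\frac t{2\pi}+O(t^{-1}),\qquad\theta^{(j)}(t)\ll_jt^{1-j}\qquad(t\ge1,\ j\ge2).
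\end{equation}

The proof in \cite{DP} applies the Cauchy--Schwarz inequality to $Z^3$ and $Z|A+\chi\overline A|^2$, for a Dirichlet polynomial $A$. It requires four amplified mean values, one of which rests on the twisted fourth moment of Bettin, Bui, Li and Radziwi{\l}{\l} \cite{BBLR}, and hence on spectral theory. The coefficients of $A$ involve a polynomial of degree $24$ found by a numerical search.

We instead test $Z^3$ against the individual functions
$$f_n(t)=e^{3i\theta(t)}n^{-it},\qquad g_{h/q}(t)=e^{i\theta(t)}(h/q)^{it}$$
and their conjugates. These contain no zeta factor and are almost orthonormal. So there is no amplified mean square to evaluate, and there are no coefficients to choose. Each correlation with $Z^3$ is only a third moment, and can be computed for one fraction at a time.

The ingredients have well-known sources. Doubling a lower bound by means of the functional equation is Soundararajan's idea \cite{S}, and projection onto a space of test functions underlies all the work cited above. The conversion of $\chi$ into an additive character is familiar from Gonek \cite{G} and from \cite{CG92}. Farey fractions were used by Harper and Soundararajan \cite{HS} to bound variances of divisor functions from below. Our main terms are of the kind that appear in the heuristics of Conrey and Gonek \cite{CGo} and of Conrey and Keating \cite{CK}.

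\subsection{Twisted moment results}
Put $L=\log T$ and $e(x)=e^{2\pi ix}$, and let $d_k$ be the $k$-fold divisor function. Fix $0<\delta<1/4$ and a smooth function $\Phi$, compactly supported in $(0,1)$, with $0\le\Phi\le1+\delta$ and $\int\Phi=1$. Its Mellin transform $\widetilde\Phi(s)=\int_0^\infty\Phi(x)x^{s-1}dx$ is entire and decays rapidly in vertical strips, and $\widetilde\Phi(1)=1$. Throughout, $\varepsilon>0$ is arbitrarily small and $B>0$ is arbitrarily large. Implied constants may depend on $\delta,\Phi,\varepsilon,B$; in particular $t\asymp T$ on the support of $\Phi(t/T)$. Define
$$\langle f,g\rangle=\frac1T\int_0^\infty f(t)\overline{g(t)}\,\Phi(t/T)\,dt,$$
and let $\mathcal F$ be the set of pairs $(h,q)$ of coprime positive integers with
\begin{equation}\label{eq:F}
h\le q\le hT^{1/2-\delta},\qquad hq^{3/2}\le T^{1-\delta}.
\end{equation}
Bessel's inequality takes the following form.

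\begin{prop}\label{prop:bessel}
As $T\to\infty$,
$$(1+\delta)\frac{M_3(T)}T\ge(2+o(1))\Big(\sum_{n\le T^{1-\delta}}|\langle Z^3,f_n\rangle|^2+\sum_{(h,q)\in\mathcal F}|\langle Z^3,g_{h/q}\rangle|^2\Big).$$
\end{prop}

To describe the inner products, let $G_z$, for $\Re z>-1$, be the multiplicative function with
\begin{equation}\label{eq:G}
G_z(p^k)=(1-p^{-1-z})^3\Big(\sum_{j\ge0}\frac{d_3(p^{k+j})}{p^{j(1+z)}}-\frac{p^{1+z}}{p-1}\,d_3(p^{k-1})\Big)\qquad(k\ge1),
\end{equation}
and define the real numbers
\begin{equation}\label{eq:R}
R(h,q)=\Res_{z=0}\ \zeta(1+z)^3G_z(q)\widetilde\Phi(1+z)\Big(\frac T{2\pi h}\Big)^z.
\end{equation}

\begin{thm}\label{thm:third}
Uniformly for $n\le T^{1-\delta}$ and for coprime $h\le q\le T$,
\begin{align}
\langle Z^3,f_n\rangle&=d_3(n)n^{-1/2}+O(T^{-1}),\label{eq:fn}\\
\sqrt{hq}\;\Re\langle Z^3,g_{h/q}\rangle&=R(h,q)+O(hq^{3/2}T^{-1+\varepsilon}).\label{eq:gr}
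\end{align}
\end{thm}

The squares of the main terms have a polynomial density on the logarithmic scale.

\begin{thm}\label{thm:density}
Let $\rho(u,y)=216(70u^3y^4-140u^4y^3+84u^5y^2-14u^6y+u^7)$. For every fixed bounded polygon $\Omega\subset[0,\infty)^2$,
$$\sum_{\substack{(h,q)=1\\(\log q/L,\ \log h/L)\in\Omega}}\frac{R(h,q)^2}{hq}=\Big(\iint_\Omega\rho(u,1-v)\,du\,dv+o(1)\Big)c_3L^9.$$
\end{thm}

\subsection{Structure of the paper}
Section \ref{sec:lemmas} contains three lemmas. Proposition \ref{prop:bessel} is proved in Section \ref{sec:reduction}, and Theorems \ref{thm:third} and \ref{thm:density} in Section \ref{sec:third}. In Section \ref{sec:deduction} we obtain Theorem \ref{thm:main} by integrating $\rho$ over a quadrilateral.

\section{Preparatory lemmas}\label{sec:lemmas}
Besides basic properties of the Riemann and Hurwitz zeta functions, we quote two results. The first is the classical estimate \cite[Chapter VII]{T}
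\begin{equation}\label{eq:fourth}
M_2(Y)\ll Y^{1+\varepsilon}\qquad(Y\ge1).
\end{equation}
The second is Weil's bound \cite[Corollary 11.12]{IK}: the Kloosterman sum $S(m,n;c)=\sum^*_{x\bmod c}e((mx+n\overline x)/c)$ satisfies
\begin{equation}\label{eq:weil}
|S(m,n;c)|\le d_2(c)(m,n,c)^{1/2}c^{1/2}.
\end{equation}

We begin with a crude form of Voronoi summation for $d_3$. It is standard (see Ivi\'c \cite{I} for the functional equation and \cite{CGo} for the polar part), but the proof is short and we include it.

\begin{lemma}\label{lem:twist}
For $(h,q)=1$ and $X\ge1$,
$$\sum_{n\ge1}d_3(n)e\Big(\frac{hn}q\Big)\Phi\Big(\frac nX\Big)=\Res_{z=0}\ \zeta(1+z)^3G_z(q)\widetilde\Phi(1+z)\Big(\frac Xq\Big)^{1+z}+O(q^{3/2+\varepsilon}).$$
\end{lemma}

\begin{proof}
The sum equals $\frac1{2\pi i}\int_{(2)}D(s)\widetilde\Phi(s)X^s\,ds$, where
$$D(s)=\sum_{n\ge1}\frac{d_3(n)e(hn/q)}{n^s}=q^{-3s}\sum_{x_1,x_2,x_3=1}^qe\Big(\frac{hx_1x_2x_3}q\Big)\prod_{j=1}^3\zeta\Big(s,\frac{x_j}q\Big).$$
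This function has polynomial growth in vertical strips, and no pole except at $s=1$. We move the contour to $\Re s=-\varepsilon$.

To find the residue, write each Hurwitz zeta function as $(s-1)^{-1}$ plus an entire function, and expand the product. In every term with a pole, some $x_j$ occurs only in the exponential. The sum over this $x_j$ is $q$ or $0$ according as $q$ divides the product of the other two variables or not. Hence the principal part of $D$ does not depend on $h$, and we may average over the reduced classes $h$ modulo $q$. By the formula for Ramanujan sums, the average of $e(hn/q)$ is a product over $p^k\,\|\,q$ of factors equal to $1$ if $p^k\mid n$, to $-1/(p-1)$ if $p^{k-1}\,\|\,n$, and to $0$ otherwise. Comparing Euler factors with \eqref{eq:G}, the average of $D(s)$ is $q^{-s}\zeta(s)^3G_{s-1}(q)$. This gives the main term.

On $\Re s=-\varepsilon$ we use Hurwitz's formula \cite[\S2.17]{T},
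$$\zeta(s,x/q)=\Gamma(1-s)\sum_{n\ne0}e(nx/q)(2\pi in)^{s-1}.$$
Together with Stirling's formula it gives
$$D(s)\ll(1+|s|)^3q^{3\varepsilon}\sum_{lmn\ne0}\frac{|K(l,m,n)|}{|lmn|^{1+\varepsilon}},$$
where
$$K(l,m,n)=\sum_{x_1,x_2,x_3\bmod q}e\Big(\frac{hx_1x_2x_3+lx_1+mx_2+nx_3}q\Big).$$
The sum over $x_1$ forces $hx_2x_3\equiv-l\pmod q$. Put $b=(x_2,q)$ and $x_2=by$, so that $y$ is a reduced class modulo $q/b$. Then $b\mid l$ and $x_3\equiv-\overline{hy}\,l/b\pmod{q/b}$. The sum over these $b$ values of $x_3$ vanishes unless $b\mid n$. Therefore, by \eqref{eq:weil},
$$K(l,m,n)=q\sum_{b\mid(l,n,q)}b\,S\Big(m,-\overline h\,\frac{ln}{b^2};\frac qb\Big)\ll d_2(q)^2q^{3/2}(l,q)^{1/2}(m,q)^{1/2}.$$
Since $\sum_{l\ge1}(l,q)l^{-1-\varepsilon}\le d_2(q)\zeta(1+\varepsilon)$, we obtain $D(s)\ll(1+|s|)^3q^{3/2+4\varepsilon}$. As $|X^s|\le1$ on this line, the lemma follows.
\end{proof}

The next lemma relates $\chi$ to an additive character, and takes the place of a stationary phase argument.

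\begin{lemma}\label{lem:psi}
Let $\Psi(s)=\int_0^\infty2\cos(2\pi x)\Phi(2\pi x/T)x^{s-1}\,dx$. Then
\begin{equation}\label{eq:psi}
\Psi(\tfrac12+it)=e^{2i\theta(t)}\Phi(t/T)+O\Big(\frac1{1+t}\Big)\qquad(t>0).
\end{equation}
Moreover $\Psi(s)\ll T^{-B}$ for $|s|\le2$, and $\Psi(\frac12+it)\ll t^{-B}$ for $t\ge T^2$.
\end{lemma}

\begin{proof}
The last two bounds follow by repeated integration by parts. For the first we integrate the cosine, saving a factor $T$ each time. For the second we integrate $x^{s-1}$, saving $t/T\ge t^{1/2}$ each time.

For \eqref{eq:psi}, recall that $\int_0^\infty2\cos(2\pi x)x^{s-1}dx=\chi(1-s)$ when $\Re s=\frac12$. One integration by parts shows that the partial integrals $\int_0^Y$ are $O(|s|)$, uniformly in $Y$. We may therefore insert
\begin{equation}\label{eq:inversion}
\Phi(y)=\frac1{2\pi}\int_{-\infty}^\infty\widetilde\Phi(i\xi)y^{-i\xi}\,d\xi
\end{equation}
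and interchange the integrals by dominated convergence, which gives
$$\Psi(\tfrac12+it)=\frac1{2\pi}\int_{-\infty}^\infty\widetilde\Phi(i\xi)\Big(\frac T{2\pi}\Big)^{i\xi}e^{2i\theta(t-\xi)}\,d\xi.$$
Now
$$e^{2i\theta(t-\xi)}=e^{2i\theta(t)}\Big(\frac t{2\pi}\Big)^{-i\xi}+O\Big(\frac{1+\xi^2}{1+t}\Big).$$
This follows from \eqref{eq:stirling} and Taylor's theorem if $t\ge2$ and $|\xi|\le t/2$, and it is trivial otherwise. A second use of \eqref{eq:inversion} proves \eqref{eq:psi}.
\end{proof}

Since our sums have non-negative terms, Karamata's method \cite{K} evaluates them without any contour shifts.

\begin{lemma}\label{lem:karamata}
Let $\mu_T$ be positive measures on $[0,\infty)^m$, and let $P$ be a polynomial. Suppose that, as $T\to\infty$,
$$\int e^{-\alpha\cdot u}\,d\mu_T(u)\longrightarrow\int_{[0,\infty)^m}e^{-\alpha\cdot u}P(u)\,du$$
for all integers $\alpha_1,\dots,\alpha_m\ge3$. Then $\mu_T(\Omega)\to\int_\Omega P(u)\,du$ for every bounded polytope $\Omega\subset[0,\infty)^m$.
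\end{lemma}

\begin{proof}
Put $E(u)=e^{-3(u_1+\dots+u_m)}$, and let $\phi$ be continuous and compactly supported on $[0,\infty)^m$. By Weierstrass's theorem, $\phi/E$ is a uniform limit of polynomials in $e^{-u_1},\dots,e^{-u_m}$. As $\int E\,d\mu_T$ is bounded for large $T$, it follows that $\int\phi\,d\mu_T\to\int\phi P\,du$. Now approximate the indicator function of $\Omega$ from above and below by such $\phi$.
\end{proof}

For example, the Euler product gives $\sum_nd_3(n)^2n^{-1-\alpha/L}\sim a_3L^9\alpha^{-9}$. The lemma with $m=1$ and $P(u)=a_3u^8/8!$ then recovers the familiar estimate
\begin{equation}\label{eq:d3}
\sum_{n\le T^{1-\delta}}\frac{d_3(n)^2}n\sim(1-\delta)^9c_3L^9.
\end{equation}

\section{An initial reduction}\label{sec:reduction}
\subsection{Proof of Proposition \ref{prop:bessel}}
If $m,m'$ are distinct positive integers with $\min(m,m')\le T^{1-\delta}$, then $|\log(m/m')|\ge\frac12T^{\delta-1}$. Integration by parts gives
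\begin{equation}\label{eq:orth}
\frac1T\int_0^\infty(m/m')^{it}\,\Phi(t/T)\,dt\ll T^{-B}.
\end{equation}

Consider the four families $\{f_n\}$, $\{g_{h/q}\}$, $\{\overline{f_n}\}$, $\{\overline{g_{h/q}}\}$, where $n\le T^{1-\delta}$ and $(h,q)\in\mathcal F$. Together they consist of $O(T^2)$ unit vectors $e_j$. We claim that $\langle e_j,e_k\rangle\ll T^{-B}$ for $j\ne k$.

Within one family this is \eqref{eq:orth}. For two fractions $h/q\ne h'/q'$ we take $m=hq'$ and $m'=h'q$, noting that $mm'\le T^{2-2\delta}$ by \eqref{eq:F}.

For different families we compare phases. By \eqref{eq:stirling} and \eqref{eq:F}, on the support of $\Phi(t/T)$ the derivatives of the phases of $f_n$ and $g_{h/q}$ lie within $O(1)$ of
$$[(\tfrac12+\delta)L,\tfrac32L]\qquad\text{and}\qquad[\delta L,\tfrac12L]$$
respectively. Conjugation reflects these intervals in the origin, and the four intervals are at least $\delta L$ apart. The inner product thus has the form $\int\Phi(x)e^{i\psi(Tx)}dx$, where $\psi'(Tx)$ has modulus at least $1$. By \eqref{eq:stirling}, each derivative of $\psi'(Tx)$ with respect to $x$ is bounded. Every integration by parts therefore saves a factor $T$, and the claim follows.

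Put $b_j=\langle Z^3,e_j\rangle$. The claim gives $\|\sum b_je_j\|^2=(1+o(1))\sum|b_j|^2$, so
$$\sum_j|b_j|^2=\Big\langle Z^3,\sum_jb_je_j\Big\rangle\le(1+o(1))\,\|Z^3\|\Big(\sum_j|b_j|^2\Big)^{1/2}.$$
Since $Z$ is real, conjugate vectors have the same $|b_j|$. Finally $\|Z^3\|^2\le(1+\delta)M_3(T)/T$, which proves the proposition.\qed

\section{Twisted third moments}\label{sec:third}
\subsection{Proof of Theorem \ref{thm:third}}
For $t\asymp T$ we have
$$\sum_{m\ge1}\frac{d_3(m)e^{-m/T^6}}{m^{1/2+it}}=\frac1{2\pi i}\int_{(1)}\zeta(\tfrac12+it+z)^3\Gamma(z)T^{6z}\,dz=\zeta(\tfrac12+it)^3+O(T^{-1}).$$
Here we moved the contour to $\Re z=-\frac12$ and used $\zeta(iy)^3\ll(1+|y|)^2$; the residue at $z=\frac12-it$ is exponentially small. Insert this into $Z^3\overline{f_n}=\zeta(\frac12+it)^3n^{it}$ and integrate. By \eqref{eq:orth} the terms $m\ne n$ are negligible in total, and the term $m=n$ gives \eqref{eq:fn}.

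For \eqref{eq:gr}, put $r=h/q\in[1/T,1]$ and $X=T/(2\pi r)$. Mellin inversion gives
$$\Sigma:=\sum_{n\ge1}d_3(n)\cos(2\pi rn)\Phi(n/X)=\frac1{4\pi i}\int_{(2)}\zeta(s)^3\Psi(s)r^{-s}\,ds.$$
Move the contour to $\Re s=\frac12$. By Lemma \ref{lem:psi}, the residue at $s=1$ and the range $|t|\ge T^2$ are negligible. Pairing $t$ with $-t$, we find that
$$2\pi\sqrt r\,\Sigma=\Re\int_0^{T^2}\zeta(\tfrac12+it)^3\Psi(\tfrac12+it)r^{-it}\,dt+O(1).$$
We substitute \eqref{eq:psi}. Its error term contributes
$$\ll\int_0^{T^2}\frac{|\zeta(\frac12+it)|^3}{1+t}\,dt\ll T^\varepsilon,$$
by $|\zeta|^3\le1+|\zeta|^4$ and \eqref{eq:fourth}. As $\zeta(\frac12+it)^3e^{2i\theta(t)}r^{-it}=Z(t)^3\overline{g_r(t)}$, we get
$$2\pi\sqrt r\,\Sigma=T\,\Re\langle Z^3,g_r\rangle+O(T^\varepsilon).$$
On the other hand $X/q=T/(2\pi h)$, so taking real parts in Lemma \ref{lem:twist} gives
$$\Sigma=\frac T{2\pi h}R(h,q)+O(q^{3/2+\varepsilon}).$$
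The last two formulae imply \eqref{eq:gr}.\qed

\subsection{Proof of Theorem \ref{thm:density}}
Let $\mu_T$ give mass $L^{-9}R(h,q)^2/(hq)$ to the point $(\log q/L,\log h/L)$, for every pair of coprime positive integers $h,q$. By Lemma \ref{lem:karamata} it is enough to find the limit of its Laplace transform.

For $\alpha,\beta,z,w$ of modulus less than $1/20$, with $\Re\alpha,\Re\beta>|z|+|w|$, consider
$$F(\alpha,\beta,z,w)=\sum_{(h,q)=1}\frac{G_z(q)G_w(q)}{q^{1+\alpha}h^{1+\beta+z+w}}=\prod_p\Big(\frac1{1-p^{-1-\beta-z-w}}+\sum_{k\ge1}\frac{G_z(p^k)G_w(p^k)}{p^{k(1+\alpha)}}\Big).$$
From \eqref{eq:G} we have $G_z(p)=3-p^z+O(p^{-9/10})$ and $G_z(p^k)\ll k^2p^{|z|}$, so the series converges absolutely. Throughout the polydisc of radius $1/20$, the factor at $p$ is
$$1+p^{-1-\beta-z-w}+(3-p^z)(3-p^w)p^{-1-\alpha}+O(p^{-3/2}).$$
Consequently
\begin{equation}\label{eq:euler}
F(\alpha,\beta,z,w)=H(\alpha,\beta,z,w)\,\frac{\zeta(1+\beta+z+w)\,\zeta(1+\alpha)^9\,\zeta(1+\alpha-z-w)}{\zeta(1+\alpha-z)^3\,\zeta(1+\alpha-w)^3},
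\end{equation}
where $H$ is an Euler product which converges uniformly in the polydisc.

To evaluate $H$ at the origin, put $x=1/p$. Since $d_3(p^k)-d_3(p^{k-1})=k+1$, we have
$$G_0(p^k)=(1-x)^2\sum_{j\ge0}(k+j+1)x^j=1+k(1-x).$$
The factor of $H(0,0,0,0)$ at $p$ is therefore
$$(1-x)^5\Big(\frac1{1-x}+\sum_{k\ge1}\big(1+k(1-x)\big)^2x^k\Big)=(1-x)^4(1+4x+x^2),$$
and so $H(0,0,0,0)=a_3$.

Now fix $\alpha,\beta\ge3$. By \eqref{eq:R},
$$R(h,q)=\frac{L^2}{2\pi i}\oint_{|z|=1}W_T(z)\,G_{z/L}(q)\,h^{-z/L}\,dz,$$
where $W_T(z)=L^{-3}\zeta(1+z/L)^3\widetilde\Phi(1+z/L)(T/2\pi)^{z/L}$ tends to $e^z/z^3$ uniformly on the circle. Squaring, summing and using \eqref{eq:euler}, we obtain
\begin{align}
\int e^{-\alpha u-\beta v}\,d\mu_T&=\frac{L^{-5}}{(2\pi i)^2}\oint\!\!\oint W_T(z)W_T(w)\,F\Big(\frac\alpha L,\frac\beta L,\frac zL,\frac wL\Big)\,dz\,dw\notag\\
&\longrightarrow\frac{a_3}{(2\pi i)^2}\oint\!\!\oint\frac{e^{z+w}}{\beta+z+w}\cdot\frac{(\alpha-z)^3(\alpha-w)^3}{\alpha^9(\alpha-z-w)}\,\frac{dz\,dw}{z^3w^3}.\label{eq:limit}
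\end{align}

The first fraction in the integrand is the Laplace transform in $v$ of $e^{(1-v)(z+w)}$. The second equals $\sum_{j,k\ge0}\gamma_{jk}z^jw^k\alpha^{-4-j-k}$, where $\gamma_{jk}$ are the Taylor coefficients of $(1-z)^3(1-w)^3/(1-z-w)$. Only $j,k\le2$ contribute to the integral, and
$$(\gamma_{jk})_{0\le j,k\le2}=\begin{pmatrix}1&-2&1\\-2&5&-3\\1&-3&3\end{pmatrix}.$$
Since $\alpha^{-1-n}$ is the Laplace transform of $u^n/n!$, the limit \eqref{eq:limit} is the Laplace transform of
$$a_3\sum_{0\le j,k\le2}\gamma_{jk}\,\frac{u^{3+j+k}}{(3+j+k)!}\,\frac{(1-v)^{4-j-k}}{(2-j)!\,(2-k)!}=c_3\,\rho(u,1-v).$$
Lemma \ref{lem:karamata} completes the proof.\qed

\section{Deduction of the lower bound}\label{sec:deduction}
\subsection{Proof of Theorem \ref{thm:main}}
In the coordinates $u=\log q/L$, $v=\log h/L$, the conditions \eqref{eq:F} describe the polygon
$$\Omega_\delta=\{(u,v):\ 0\le v\le u\le v+\tfrac12-\delta,\ \ v+\tfrac32u\le1-\delta\}.$$
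On $\mathcal F$ the error in \eqref{eq:gr} is $O(T^{-\delta/2})$, and $\sum_{\mathcal F}1/(hq)\ll L^2$. The triangle inequality in $\ell^2(\mathcal F)$ and Theorem \ref{thm:density} therefore give
$$\sum_{(h,q)\in\mathcal F}|\langle Z^3,g_{h/q}\rangle|^2\ge\Big(\iint_{\Omega_\delta}\rho(u,1-v)\,du\,dv+o(1)\Big)c_3L^9.$$
By \eqref{eq:fn} and \eqref{eq:d3}, the sum over $n$ in Proposition \ref{prop:bessel} is asymptotic to $(1-\delta)^9c_3L^9$. We let $T\to\infty$ in that proposition, and then let $\delta\to0$. With $y=1-v$, the result is
\begin{equation}\label{eq:final}
\liminf_{T\to\infty}\frac{M_3(T)}{c_3TL^9}\ge2(1+I),\qquad I=\iint_{\substack{1\le u+y\le3/2\\3u/2\le y\le1}}\rho(u,y)\,du\,dy.
\end{equation}

To compute $I$, put $u=c\lambda$ and $y=c(1-\lambda)$. The region becomes $1\le c\le\frac32$, $1-\frac1c\le\lambda\le\frac25$, and $\rho(u,y)\,du\,dy=c^8\rho(\lambda,1-\lambda)\,dc\,d\lambda$. Expanding gives $\rho(\lambda,1-\lambda)=9Q'(\lambda)$, where
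$$Q(\lambda)=420\lambda^4-2016\lambda^5+3696\lambda^6-3024\lambda^7+927\lambda^8.$$
We have $Q(\frac25)=351552/5^8$ and, writing $c=1+x$,
$$c^8Q(1-1/c)=420x^4-336x^5+168x^6+3x^8.$$
Hence
\begin{align*}
I&=9\int_1^{3/2}c^8\big(Q(\tfrac25)-Q(1-\tfrac1c)\big)\,dc\\
&=\big((\tfrac32)^9-1\big)Q(\tfrac25)-\Big[756x^5-504x^6+216x^7+3x^9\Big]_{0}^{1/2}\\
&=\frac{19171}{512}\cdot\frac{351552}{390625}-\frac{8931}{512}=16.254657585.
\end{align*}
Thus $2(1+I)=34.50931517>34.5$, and Theorem \ref{thm:main} follows from \eqref{eq:final}.\qed

\begin{thebibliography}{99}
\bibitem{BBLR} S. Bettin, H. M. Bui, X. Li and M. Radziwi{\l}{\l}, \emph{A quadratic divisor problem and moments of the Riemann zeta-function}, J. Eur. Math. Soc. 22 (2020), 3953--3980.
\bibitem{CG92} J. B. Conrey and A. Ghosh, \emph{Mean values of the Riemann zeta-function, III}, Proceedings of the Amalfi Conference on Analytic Number Theory, Univ. Salerno, 1992, 35--59.
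\bibitem{CG98} J. B. Conrey and A. Ghosh, \emph{A conjecture for the sixth power moment of the Riemann zeta-function}, Internat. Math. Res. Notices (1998), no. 15, 775--780.
\bibitem{CGo} J. B. Conrey and S. M. Gonek, \emph{High moments of the Riemann zeta-function}, Duke Math. J. 107 (2001), 577--604.
\bibitem{CK} J. B. Conrey and J. P. Keating, \emph{Moments of zeta and correlations of divisor-sums: III}, Indag. Math. 26 (2015), 736--747.
\bibitem{DP} B. Durkan and T. Page, \emph{Amplified moments of the Riemann zeta function}, arXiv:2606.27323 (2026).
\bibitem{G} S. M. Gonek, \emph{Mean values of the Riemann zeta-function and its derivatives}, Invent. Math. 75 (1984), 123--141.
\bibitem{HS} A. J. Harper and K. Soundararajan, \emph{Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions}, Q. J. Math. 68 (2017), 97--123.
\bibitem{I} A. Ivi\'c, \emph{On the ternary additive divisor problem and the sixth moment of the zeta-function}, in: Sieve Methods, Exponential Sums, and their Applications in Number Theory, Cambridge Univ. Press, 1997, 205--243.
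\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{K} J. Karamata, \emph{\"Uber die Hardy--Littlewoodschen Umkehrungen des Abelschen Stetigkeitssatzes}, Math. Z. 32 (1930), 319--320.
\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. 214 (2000), 57--89.
\bibitem{S} K. Soundararajan, \emph{Mean-values of the Riemann zeta-function}, Mathematika 42 (1995), 158--174.
\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford Univ. Press, 1986.
\bibitem{W} Q. Wang, \emph{A sharper lower bound for the sixth moment of the Riemann zeta function}, arXiv:2612.15262 (2026).
\end{thebibliography}
\end{document}
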